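\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}

\begin{document}

\title{A direct representation of matrix gauge spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Russell's theorem that a vector space with a
$\complex$-proper matrix gauge can be represented on a Hilbert space with
its gauges, norms and accretive cones intact. The proof applies the scalar
Hahn-Banach Theorem to the given gauge and obtains the representation from
the resulting functionals by explicit formulas. It uses no unitization, no
minimax argument and no earlier representation theorem. The theorems of
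Ruan and of Choi and Effros follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

A subspace of $B(H)$, the bounded operators on a Hilbert space $H$, inherits
a norm and an order at each matrix level. Ruan \cite{Ruan} characterized the
norms which arise in this way, while Choi and Effros \cite{CE} characterized
the orders on unital self-adjoint subspaces. Russell \cite{Russell} showed
that both structures, on an arbitrary subspace, are encoded in the function
$T \mapsto \|(\re T)_+\|$. His main theorem (Theorem 4.8 of \cite{Russell};
see \cite{Russell1} for a self-adjoint version) identifies the functions so
obtained as the $\complex$-proper matrix gauges.

In this paper, we prove Russell's theorem (Theorem \ref{main}) directly from
the axioms. Suppose that a real-linear functional $f$ is dominated by the
gauge and agrees with it at a matrix $z$ of gauge one. By comparing two
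quadratic polynomials, we show that
\[ P \longmapsto \tfrac12 f(Pz+zP) \]
defines a state on the scalar matrices which controls $f$ at all matrix
levels (Lemma \ref{state}). The state provides an inner product, and $f$
provides operators (Lemma \ref{local}). A direct sum finishes the proof. As
applications, we recover Ruan's Theorem, the Choi-Effros Theorem and
Russell's characterization of unital operator spaces.

Let us describe the earlier work, and what we take from it. The proof in
\cite{Russell} adjoins a unit, verifies the axioms for the enlarged space,
adjoins adjoints, and then invokes the Choi-Effros Theorem. A shorter route
is to apply the separation theorem of Effros and Winkler (Theorem 5.4 of
\cite{EW}) to the matrices of gauge at most one. That theorem carries the
whole difficulty, however. Its proof, modeled on Effros and Ruan's proof of
Ruan's Theorem \cite{ER}, has three steps: choose a scalar functional, show
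that some state controls it, and perform a GNS construction. The middle
step is the substantial one, and rests on a minimax lemma for a cone of
affine functions on the compact state space (Lemma 5.2 of \cite{EW}). The
same scheme is followed in \cite{HM}, \cite{IN} and \cite{KS}. For cones
with an order unit the middle step is unnecessary (see Lemma 2.1 of
\cite{FNT}), and one can pass to cones by homogenizing (see \cite{Kriel}),
but this again means building a larger space with a unit.

We keep the first and third steps of \cite{ER} and \cite{EW}; in particular,
the construction in Lemma \ref{local} is theirs. Our contribution is to
replace the middle step by the formula above, which we have not seen used
for this purpose. The general idea of reading off states at a point where a
norm is attained, by perturbing that point, is familiar from the work of
Haagerup \cite{Haagerup} and of Barton and Friedman \cite{BF} on
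Grothendieck's inequality.

We finish the introduction by fixing terminology, which agrees with that of
\cite{Russell}. Throughout, $Z$ is a $\complex$-vector space, $M_n(Z)$ is
the space of $n \times n$ matrices over $Z$, and $M_{k,n}$ is the space of
$k \times n$ complex matrices with the operator norm, with $M_n = M_{n,n}$.
Applying a linear map $\phi$ to each entry of an $n \times n$ matrix gives a
map $\phi^{(n)}$. Inner products are linear in the first variable. For
$A \in M_n(Z)$ we write
\[ \widehat{A} = \begin{bmatrix} 0 & 2A \\ 0 & 0 \end{bmatrix} \in M_{2n}(Z). \]

A \textbf{gauge} is a subadditive function $p$ with values in $[0,\infty)$
such that $p(tx) = tp(x)$ for $t \geq 0$. A \textbf{matrix gauge} on $Z$ is
a sequence $\nu$ of gauges $\nu_n$ on $M_n(Z)$ such that, for all
$A \in M_k(Z)$, $B \in M_m(Z)$ and $X \in M_{k,n}$,
\begin{enumerate}
\item[(G1)] $\nu_n(X^*AX) \leq \|X\|^2 \nu_k(A)$,
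\item[(G2)] $\nu_{k+m}(A \oplus B) = \max\{\nu_k(A), \nu_m(B)\}$.
\end{enumerate}
The pair $(Z,\nu)$ is then a \textbf{matrix gauge space}. We say that $\nu$
is \textbf{$\complex$-proper} if $v=0$ is the only element of $Z$ with
$\nu_1(\pm v) = \nu_1(\pm iv) = 0$.

\begin{example}
For a bounded operator $T$ on a Hilbert space, let
$\gamma(T) = \|(\re T)_+\|$. By the spectral theorem, this is the least
$t \geq 0$ with $\re T \leq tI$. That is,
\begin{equation} \label{gamma}
\gamma(T) = \sup \{ \re \langle T\xi, \xi \rangle : \|\xi\| \leq 1 \}.
\end{equation}
On the spaces $M_n(B(H)) = B(H^n)$, this defines the standard matrix gauge
of $B(H)$. The operator $T$ is \textbf{accretive}, meaning $\re T \geq 0$,
exactly when $\gamma(-T)=0$. Also,
\begin{equation} \label{norm}
\gamma(\widehat{T}) = \sup \{ 2 \re \langle T\xi, \eta \rangle :
\|\eta\|^2 + \|\xi\|^2 \leq 1 \} = \|T\|.
\end{equation}
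\end{example}

A linear map $\phi: Z \to B(H)$ is \textbf{completely gauge contractive} if
$\gamma(\phi^{(n)}(A)) \leq \nu_n(A)$ for all $n$ and all $A \in M_n(Z)$,
and \textbf{completely gauge isometric} if equality always holds. Given
cones $Z_{ac}^n \subset M_n(Z)$, it is a \textbf{real-complete order
embedding} if it is injective and $\phi^{(n)}(A)$ is accretive precisely
when $A \in Z_{ac}^n$.

Apart from basic Hilbert space theory, we need only the following classical
fact.

\begin{theorem}[Hahn-Banach] \label{HB}
If $p$ is a gauge on an $\reals$-vector space $E$ and $z \in E$, then there
is an $\reals$-linear map $f: E \to \reals$ with $f \leq p$ and $f(z)=p(z)$.
\end{theorem}

\section{Representations of matrix gauge spaces}

This section contains the entire proof of the main theorem. We fix a matrix
gauge space $(Z,\nu)$ and begin with the formula for the state.

\begin{lemma} \label{state}
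Let $z \in M_n(Z)$, and let $f: M_n(Z) \to \reals$ be $\reals$-linear with
$f \leq \nu_n$ and $f(z) = \nu_n(z) = 1$. Let $\omega$ be the
$\complex$-linear functional on $M_n$ given on self-adjoint matrices $P$ by
\[ \omega(P) = \tfrac12 f(Pz + zP). \]
Then $\omega$ is a state, and for all $A \in M_k(Z)$ and $X \in M_{k,n}$,
\begin{equation} \label{key}
f(X^*AX) \leq \nu_k(A) \, \omega(X^*X).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\nu_k(A) \leq 1$. Put $P = X^*X$ and, for $t>0$,
\[ W = \begin{bmatrix} I_n - tP \\ \sqrt{2t}\, X \end{bmatrix},
\qquad \text{so that} \qquad W^*W = I_n + t^2P^2. \]
By (G1) and (G2), $f(W^*(z \oplus A)W) \leq \|W\|^2$. Written out, this says
\[ 1 - 2t\,\omega(P) + 2t f(X^*AX) + t^2 f(PzP) \leq 1 + t^2\|P\|^2. \]
Subtract $1$, divide by $2t$ and let $t \downarrow 0$ to get
$f(X^*AX) \leq \omega(X^*X)$. The case $A=0$ shows that $\omega$ is
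positive, and $\omega(I_n) = f(z) = 1$. For general $A$, apply the
inequality to $A/s$ with $s > \nu_k(A)$ and let $s \downarrow \nu_k(A)$.
\end{proof}

Following \cite{ER} and \cite{EW}, we now read (\ref{key}) as an operator
inequality, with the rows of $X$ as the coordinates of a vector.

\begin{lemma} \label{local}
Let $z \in M_n(Z)$ with $\nu_n(z)=1$. Then there are a Hilbert space $H_z$
of dimension at most $n$ and a completely gauge contractive map
$\phi_z: Z \to B(H_z)$ with $\gamma(\phi_z^{(n)}(z)) = 1$.
\end{lemma}

\begin{proof}
By Theorem \ref{HB}, we may choose $f$, and hence $\omega$, as in Lemma
\ref{state}. Then $F(A) = f(A) - if(iA)$ is $\complex$-linear with real part
$f$. Give the space of rows $M_{1,n}$ the semi-inner product
$\langle \xi, \eta \rangle = \omega(\eta^*\xi)$, with seminorm
$\|\cdot\|_\omega$, and let $H_z$ be its quotient by the null vectors. If
$A = [a_{p,q}] \in M_k(Z)$ and $X$ has rows $\xi_1, \dots, \xi_k$, then
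(\ref{key}) becomes
\begin{equation} \label{rows}
\re \sum_{p,q} F(\xi_p^* a_{p,q} \xi_q) \leq \nu_k(A) \sum_p \|\xi_p\|_\omega^2 .
\end{equation}
For $v \in Z$, the case $A = \widehat{v}$ reads
$2 \re F(\eta^* v \xi) \leq \nu_2(\widehat{v})(\|\eta\|_\omega^2 + \|\xi\|_\omega^2)$.
If $\xi$ or $\eta$ is null, we can multiply it by any complex number without
changing the right side, so $F(\eta^* v \xi) = 0$. Since $H_z$ is finite
dimensional, the formula
\[ \langle \phi_z(v) \xi, \eta \rangle = F(\eta^* v \xi) \]
therefore defines a linear map $\phi_z: Z \to B(H_z)$.

Now (\ref{rows}) states that
$\re \langle \phi_z^{(k)}(A) \zeta, \zeta \rangle \leq \nu_k(A) \|\zeta\|^2$
for every $\zeta = (\xi_1, \dots, \xi_k)$ in $H_z^k$. By (\ref{gamma}),
$\phi_z$ is completely gauge contractive. For $A=z$ and $X = I_n$ we have
$\|\zeta\|^2 = \omega(I_n) = 1$, while the left side is $f(z) = 1$. Hence
$\gamma(\phi_z^{(n)}(z)) = 1$.
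\end{proof}

Summing these maps gives the main theorem.

\begin{theorem}[Russell, \cite{Russell}] \label{main}
If $\nu$ is a $\complex$-proper matrix gauge on $Z$, then $Z$ admits a
completely gauge isometric linear map $\phi$ into $B(H)$ for some Hilbert
space $H$. This map is completely isometric for the norms
$\|A\|_n = \nu_{2n}(\widehat{A})$, and it is a real-complete order embedding
for the cones $Z_{ac}^n = \{A \in M_n(Z) : \nu_n(-A) = 0\}$.
\end{theorem}

\begin{proof}
Let $z$ range over the square matrices over $Z$, of all sizes, which have
gauge one. Set $H = \bigoplus_z H_z$ and $\phi(v) = \bigoplus_z \phi_z(v)$.
This operator is bounded, since
$\|\phi_z(v)\| = \gamma(\phi_z^{(2)}(\widehat{v})) \leq \nu_2(\widehat{v})$
by (\ref{norm}). For $A \in M_n(Z)$,
\[ \gamma(\phi^{(n)}(A)) = \sup_z \gamma(\phi_z^{(n)}(A)) \leq \nu_n(A). \]
Equality is automatic if $\nu_n(A)=0$, and otherwise it is attained at
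$z = A/\nu_n(A)$. Thus $\phi$ is completely gauge isometric.

If $\phi(v)=0$, then $\nu_1(\pm v) = \nu_1(\pm iv) = 0$, so $v=0$ and $\phi$
is injective. By (\ref{norm}),
$\|\phi^{(n)}(A)\| = \gamma(\phi^{(2n)}(\widehat{A})) = \nu_{2n}(\widehat{A})$,
so each $\|\cdot\|_n$ is a norm and $\phi$ is completely isometric. Finally,
$\phi^{(n)}(A)$ is accretive exactly when
$\nu_n(-A) = \gamma(-\phi^{(n)}(A))$ vanishes.
\end{proof}

\section{Operator spaces and unital operator spaces}

Since no representation theorem was used in section 2, we can deduce the
older ones from it without circularity. We treat norms first.

\begin{corollary}[Ruan, \cite{Ruan}]
Suppose that the spaces $M_n(Z)$ carry norms with
$\|Y^*AX\| \leq \|Y\| \|A\| \|X\|$ for scalar matrices $X,Y$ and with
$\|A \oplus B\| = \max\{\|A\|,\|B\|\}$. Then $Z$ embeds completely
isometrically in some $B(H)$.
\end{corollary}

\begin{proof}
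The functions $\nu_n(A) = \frac12\|A\|$ form a $\complex$-proper matrix
gauge. Each of $2A$ and $\widehat{A}$ is obtained from the other by
multiplying on both sides by scalar contractions, so
$\nu_{2n}(\widehat{A}) = \|A\|$. Apply Theorem \ref{main}.
\end{proof}

When there is an order unit, the map constructed above is automatically
unital. This gives Theorem 3.4 of \cite{Russell}. For $e \in Z$ and
$P \in M_n$, write $e \otimes P = [P_{p,q}\, e]$ and $e_n = e \otimes I_n$.

\begin{corollary}[Russell, \cite{Russell}] \label{unital}
Let $C_n \subset M_n(Z)$ be convex cones with $X^*C_kX \subset C_n$ for all
$X \in M_{k,n}$ and with $\bigcap_{j=0}^3 i^jC_1 = \{0\}$. Let $e \in Z$
satisfy $\pm ie \in C_1$. Suppose that for each $A \in M_n(Z)$ we have
$te_n + A \in C_n$ for some $t>0$, and that $A \in C_n$ whenever this holds
for all $t > 0$. Then there is a real-complete order embedding
$\phi: Z \to B(H)$ for the cones $C_n$ with $\phi(e) = I$.
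\end{corollary}

\begin{proof}
Let $\nu_n(A) = \inf\{t>0 : te_n - A \in C_n\}$. The hypotheses give
$e_n \in C_n$, and show for $t \geq 0$ that $\nu_n(A) \leq t$ if and only if
$te_n - A \in C_n$. Each $\nu_n$ is a gauge because $C_n$ is a convex cone.
Axiom (G2) holds because a direct sum lies in the cone exactly when both
summands do. Axiom (G1) follows from
\[ t\|X\|^2 e_n - X^*AX = X^*(te_k - A)X + t\,Y^*e_nY,
\qquad Y = (\|X\|^2 I_n - X^*X)^{1/2}. \]
Since $C_n = \{A : \nu_n(-A)=0\}$, the matrix gauge $\nu$ is
$\complex$-proper, and the map $\phi = \bigoplus_z \phi_z$ of Theorem
\ref{main} is a real-complete order embedding.

It remains to check that $\phi_z(e) = I$. Let $z$, $f$ and $\omega$ be as in
the proof of Lemma \ref{local}. Since $f \leq \nu_n$, we have $f \geq 0$ on
$C_n$. The matrix $y = e_n - z$ lies in $C_n$ and
$f(y) \leq \nu_n(e_n) - 1 \leq 0$, so $f(y)=0$. For self-adjoint
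$P \in M_n$, the polynomial $t \mapsto f((I_n+tP)y(I_n+tP))$ is thus
non-negative on $\reals$ and zero at $0$. Its linear coefficient
$f(Py+yP)$ must vanish, which means that $f(e \otimes P) = \omega(P)$.
Taking $P = \xi^*\xi$ gives $\re \phi_z(e) = I$. Finally,
$\nu_1(\pm ie) = 0$ gives $\im \phi_z(e) = 0$.
\end{proof}

The Choi-Effros Theorem \cite{CE} is the special case in which $Z$ is an
archimedean matrix-order unit space and $C_n = \{A : A + A^* \geq 0\}$.
Indeed, if $A = A^*$ then $\pm iA \in C_n$, so $\phi^{(n)}(A)$ is
self-adjoint, and it is positive exactly when $A$ is.

\section{Final remarks}

The formula in Lemma \ref{state} is forced. Suppose that (\ref{key}) holds
with some state $\rho$ in place of $\omega$. Take $A = z$ and $X = I_n + tP$,
with $P$ self-adjoint and $t$ real. The two sides agree at $t=0$, so their
derivatives agree there, and $f(Pz+zP) = 2\rho(P)$. Thus, for a functional
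which attains the gauge at $z$, the minimax argument of \cite{EW} has only
one state that it can produce.

That argument is more general than Lemma \ref{state}, since it also applies
to functionals which do not attain their supremum, and to matrix convex sets
whose gauges take the value $\infty$. We make no claim about those cases.
The representation theorem needs neither, because its gauges are finite and
Theorem \ref{HB} lets us prescribe the point of attainment.

\end{document}
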